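\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cant}{\mathfrak{C}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\R}{\mathrm{R}}

\title{A Short Proof of the Presentations for the Groups $nV$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hennig and Matucci, extending work of Brin, showed that the higher
dimensional Thompson group $nV$ has a presentation with $2n+4$ generators
and $10n^2+10n+10$ relations. We give a short, self-contained proof of this
theorem and of the infinite presentation behind it. Normal forms are replaced
by a single induction of diamond lemma type.
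\end{abstract}

\maketitle

\section{Introduction}

Brin \cite{B1} defined a family of groups $nV$ acting on the powers $\Cant^n$
of the Cantor set. Its first member is Thompson's group $V$, for which we
refer to \cite{CFP}. Brin found a finite presentation of $2V$ in \cite{B2},
and Hennig and Matucci \cite{HM} did the same for every $n$. Both proofs
first present a monoid by normalizing labelled forests. They then use a list
of secondary relations to bring each group word into a three-part form, and
finally normalize the trees attached to that form.

In this paper we prove the presentations of \cite{HM}, with the same
generators and relations, without any of these steps. The infinite
presentation is Theorem~\ref{thm:infinite} and the finite one is
Theorem~\ref{thm:finite}. The only outside result we use is the Coxeter
presentation of the symmetric groups.

There is also a topological route to finite presentability. Kochloukova,
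Mart\'inez-P\'erez and Nucinkis \cite{KMN} showed that $2V$ and $3V$ have
type $\mathrm{F}_\infty$, and Fluch, Marschler, Witzel and Zaremsky
\cite{FMWZ} proved this for all $n$. Their proof of this stronger property
uses Brown's criterion, discrete Morse theory and the connectivity of matching
complexes. Mart\'inez-P\'erez, Matucci and Nucinkis \cite{MMN} give a recipe
for explicit presentations in a wider class of groups. Quick \cite{Q} has
found smaller presentations of $nV$; his proof works by deducing the relations
of \cite{HM}, and so depends on the theorem proved here.

\section{The main idea and the plan of the paper}

A pattern of boxes can be changed by halving a box or by exchanging two
entries. The argument rests on two observations about these moves.

The first is that we need not find a preferred way to build a given pattern.
In a group we can cancel, so we may go on cutting until the pattern is a
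uniform grid. Any two cuts on the way to a grid can be reconciled without
overshooting it, and so all routes to the grid are equivalent
(Section~\ref{sec:patterns}).

The second is that the eighteen families of relations in \cite{HM} are exactly
the obvious identities between moves, each written twice: once when the last
box of the pattern is involved and once when it is not
(Section~\ref{sec:relations}). In particular the baker's maps need no separate
treatment. The infinite presentation follows in
Section~\ref{sec:presentation}, and we make it finite in
Section~\ref{sec:finite}.

The moves, the identities between them, and the generators and relations are
taken from \cite{B1,B2,HM}. The induction in Proposition~\ref{prop:grid} is
that of Newman's diamond lemma \cite{N}, in the form used to compare paths by
Mac Lane \cite{ML} and Squier \cite{SOK}. Presentations of $F$, $V$ and the
Higman--Thompson groups have been obtained from coherence arguments by Dehornoy
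\cite{D} and Cohen \cite{C}. Our labels amount to viewing $nV$ as the
fundamental group of a category, as in Thumann \cite{T} and Witzel \cite{W}.
Section~\ref{sec:finite} is the usual subscript-shifting argument of
\cite{CFP,B2,HM}, carried out for all the families at once.

\section{Patterns and moves}\label{sec:patterns}

Fix $n\ge1$ and let $\Cant=\{0,1\}^{\mathbb N}$. A \emph{box} is a set
$B=\alpha_1\Cant\times\dots\times\alpha_n\Cant$, where the \emph{prefixes}
$\alpha_d$ are finite binary strings. Appending $0$ or $1$ to $\alpha_d$
gives the two halves $B0_d$ and $B1_d$ of $B$. A \emph{pattern of rank $k$} is
a list $P=(B_0,\dots,B_k)$ of boxes that partition $\Cant^n$. Its
\emph{depth} is the greatest length of a prefix of one of its boxes. A
\emph{grid} of depth $N$ is a list, in any order, of all the boxes whose $n$
prefixes have length exactly $N$.

If $P$ and $Q$ have the same rank, let $(P,Q)$ be the homeomorphism of
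$\Cant^n$ that maps the $i$-th box of $Q$ onto the $i$-th box of $P$, for each
$i$, by replacing prefixes. These homeomorphisms, composed from right to left,
form the group $nV$.

Two kinds of \emph{move} apply to a pattern of rank $k$:
\begin{itemize}
\item the \emph{cut} $s_{i,d}$, for $0\le i\le k$ and $1\le d\le n$, replaces
$B_i$ by the two consecutive entries $B_i1_d,\ B_i0_d$;
\item the \emph{swap} $\sigma_i$, for $0\le i<k$, exchanges $B_i$ and $B_{i+1}$.
\end{itemize}
A \emph{word at rank $k$} is a sequence $w$ of moves that can be performed,
from left to right, on a pattern $P$ of rank $k$. This condition depends only
on $k$, and so does the rank of the resulting pattern $Pw$. Clearly
\begin{equation}\label{eq:pairs}
(P,Q)(Q,R)=(P,R),\qquad (Pw,Qw)=(P,Q),\qquad (P,Q)=1\iff P=Q .
\end{equation}
Let $T=(\Cant^n)$ be the pattern of rank $0$.

\begin{lem}\label{lem:refine}
\textup{(a)} If $R$ is a grid of depth $N$ and $P$ has depth at most $N$, then
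$Pw=R$ for some word $w$.

\textup{(b)} Every element of $nV$ has the form $(Tu,Tv)$.
\end{lem}

\begin{proof}
(a) Make cuts that lengthen prefixes shorter than $N$ until none is left, and
then reorder by swaps.

(b) Given $(P,Q)$, choose $w$ so that $Pw$ is a grid, and then $w'$ so that
$Qww'$ is a grid. By (a), both $Pww'$ and $Qww'$ can be reached from $T$, and
$(P,Q)=(Pww',Qww')$.
\end{proof}

Part (b) shows that $nV$ is unchanged if one admits only patterns obtained
from $T$ by moves, as Brin does.

Whenever the left side of one of the following identities can be applied to a
pattern, so can the right side, and the results agree.
\[
\begin{array}{lll}
(\M1) & s_{q,d'}\,s_{m,d}=s_{m,d}\,s_{q+1,d'} & q\ge m+1\\[2pt]
(\M2) & \sigma_m\sigma_m=1 & \\[2pt]
(\M3) & \sigma_m\sigma_q=\sigma_q\sigma_m & q\ge m+2\\[2pt]
(\M4) & \sigma_m\sigma_{m+1}\sigma_m=\sigma_{m+1}\sigma_m\sigma_{m+1} & \\[2pt]
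(\M5a) & \sigma_q\,s_{m,d}=s_{m,d}\,\sigma_{q+1} & q\ge m+1\\[2pt]
(\M5b) & \sigma_m\,s_{m,d}=s_{m+1,d}\,\sigma_m\sigma_{m+1} & \\[2pt]
(\M5c) & \sigma_m\,s_{q,d}=s_{q,d}\,\sigma_m & q\ge m+2\\[2pt]
(\M6) & s_{m,d}\,s_{m+1,d'}\,s_{m,d'}=s_{m,d'}\,s_{m+1,d}\,s_{m,d}\,\sigma_{m+1} & d'<d
\end{array}
\]
For instance, both sides of the \emph{cross relation} $(\M6)$ replace $B=B_m$
by the list $B1_d1_{d'},\ B1_d0_{d'},\ B0_d1_{d'},\ B0_d0_{d'}$.

For words at a given rank we write $u\sim v$ if one can pass from $u$ to $v$,
through words at that rank, by applying these identities to subwords. Then
$Pu=Pv$. From $(\M2)$ and $(\M5b)$ we get
$\sigma_m s_{m+1,d}\sim s_{m,d}\sigma_{m+1}\sigma_m$. Together with
$(\M5a)$--$(\M5c)$, this lets us move any cut to the left past any swap. Hence
\emph{every word containing a cut is equivalent to a word beginning with a cut}.

\begin{prop}\label{prop:grid}
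If $Pu=Pv$ and this pattern is a grid, then $u\sim v$.
\end{prop}

\begin{proof}
Call the grid $R$ and its depth $N$. Each of $u$ and $v$ contains
$\operatorname{rank}R-\operatorname{rank}P$ cuts, and we use induction on this
number. If it is zero, then $u$ and $v$ are words in
$\sigma_0,\dots,\sigma_{k-1}$ giving the same permutation of the $k+1$ boxes
of $P$. These generators and the relations $(\M2)$--$(\M4)$ present the
symmetric group of degree $k+1$ (Moore \cite{Mo}), so $u\sim v$.

Otherwise we may assume that $u=au'$ and $v=bv'$, where $a$ and $b$ are cuts.
There are words $x$ and $y$ with
\[
ax\sim by .
\]
Indeed, take empty words if $a=b$; read $x$ and $y$ off $(\M1)$ if $a$ and $b$
cut different boxes; and read them off $(\M6)$ if $a$ and $b$ cut the same box
in different dimensions. In each case, every prefix occurring in $Q=Pax=Pby$
already occurs in $Pa$ or in $Pb$. These two patterns lead to $R$, and moves
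never decrease depth, so $Q$ has depth at most $N$. By
Lemma~\ref{lem:refine}(a) there is a word $z$ with $Qz=R$. The induction
hypothesis for $Pa$ gives $u'\sim xz$, and for $Pb$ it gives $v'\sim yz$. Thus
$u\sim axz\sim byz\sim v$.
\end{proof}

\section{Relations in $nV$}\label{sec:relations}

\subsection{Generators}
Put $T_0=T$ and $T_{k+1}=T_ks_{k,1}$, so that each pattern arises from the one
before by cutting its last box in dimension $1$. For $i\ge0$ and
$1\le d\le n$ let
\begin{align*}
X_{i,d}&=(T_{i+1}s_{i,d},\,T_{i+2}), & \pi_i&=(T_{i+2}\sigma_i,\,T_{i+2}),\\
C_{i,d}&=(T_{i}s_{i,d},\,T_{i+1}), & \opi_i&=(T_{i+1}\sigma_i,\,T_{i+1}).
\end{align*}
Note that $C_{i,1}=1$; from now on the symbol $C_{i,1}$ stands for the empty
word. The other elements are the generators of \cite[\S4]{HM}, where the boxes
are listed in the opposite order. They form $2n+1$ sequences
\[
X_{\bullet,d}\ \ (1\le d\le n),\qquad C_{\bullet,d}\ \ (2\le d\le n),\qquad
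\pi_\bullet,\qquad \opi_\bullet ,
\]
and the letter $Y$ will denote any one of these sequences.

\subsection{Relations}
Let $G$ be the abstract group with these symbols as generators and the
following relations, where $m\ge0$ and $1\le d,d'\le n$. The last column gives
the numbering of \cite{HM}.
\[
\begin{array}{llll}
(\R1) & Y_qX_{m,d}=X_{m,d}Y_{q+1} & q\ge m+1 & 1,2,5,15\\[2pt]
(\R2) & \pi_mY_q=Y_q\pi_m & q\ge m+2 & 4,8,10,17\\[2pt]
(\R3a) & \pi_m^2=1 & & 12\\[2pt]
(\R3b) & \opi_m^2=1 & & 13\\[2pt]
(\R4a) & \pi_m\pi_{m+1}\pi_m=\pi_{m+1}\pi_m\pi_{m+1} & & 9\\[2pt]
(\R4b) & \pi_m\opi_{m+1}\pi_m=\opi_{m+1}\pi_m\opi_{m+1} & & 11\\[2pt]
(\R5a) & \pi_mX_{m,d}=X_{m+1,d}\pi_m\pi_{m+1} & & 3\\[2pt]
(\R5b) & \opi_mX_{m,d}=C_{m+1,d}\pi_m\opi_{m+1} & & 6,14\\[2pt]
(\R6a) & X_{m,d}X_{m+1,d'}X_{m,d'}=X_{m,d'}X_{m+1,d}X_{m,d}\pi_{m+1} & d'<d & 7\\[2pt]
(\R6b) & C_{m,d}X_{m,d'}C_{m+2,d'}=C_{m,d'}X_{m,d}C_{m+2,d}\pi_{m+1} & d'<d & 16,18
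\end{array}
\]

\begin{rem}
Relation (7) of \cite{HM} is stated for $d\ne d'$, but by $(\R3a)$
interchanging $d$ and $d'$ gives an equivalent relation. In the arXiv version,
the condition $|m-q|>2$ in relation (8) is a misprint for $|m-q|\ge2$, which
is the condition used in the finite presentation there.
\end{rem}

\subsection{Labels}

\begin{defin}
The \emph{label} of a move performed at rank $k$ is
\[
\lambda_k(s_{i,d})=\begin{cases}X_{i,d}& i<k,\\ C_{i,d}& i=k,\end{cases}
\qquad\qquad
\lambda_k(\sigma_i)=\begin{cases}\pi_i& i+1<k,\\ \opi_i& i+1=k.\end{cases}
\]
The label $\lambda_k(w)$ of a word at rank $k$ is the product, from left to
right, of the labels of its moves, each taken at the rank where it is performed.
\end{defin}

Thus $\lambda_k(uv)=\lambda_k(u)\lambda_l(v)$ if $u$ leads from rank $k$ to
rank $l$.

\begin{lem}\label{lem:dictionary}
The relations $(\R1)$--$(\R6)$ are equivalent to the set of all relations
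$\lambda_k(u)=\lambda_k(v)$, where $u=v$ is one of $(\M1)$--$(\M6)$ and $u$ is
a word at rank $k$. In particular, equivalent words have the same label in $G$.
\end{lem}

\begin{proof}
Let $j$ be the highest position in the initial pattern that $u$ involves, so
that $j\le k$. Writing out the labels gives the following table.
\[
\begin{array}{l|c|l|l}
 & j & \text{if } j<k & \text{if } j=k\\ \hline
(\M1) & q & (\R1),\ Y=X_{\bullet,d'} & (\R1),\ Y=C_{\bullet,d'}\ \text{(trivial if $d'=1$)}\\
(\M2) & m+1 & (\R3a) & (\R3b)\\
(\M3) & q+1 & (\R2),\ Y=\pi_\bullet & (\R2),\ Y=\opi_\bullet\\
(\M4) & m+2 & (\R4a) & (\R4b)\\
(\M5a) & q+1 & (\R1),\ Y=\pi_\bullet & (\R1),\ Y=\opi_\bullet\\
(\M5b) & m+1 & (\R5a) & (\R5b)\\
(\M5c) & q & (\R2),\ Y=X_{\bullet,d} & (\R2),\ Y=C_{\bullet,d}\ \text{(trivial if $d=1$)}\\
(\M6) & m & (\R6a) & (\R6b)
\end{array}
\]
Every entry is literal except the last. There the labels give
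\[
C_{m,d}\,C_{m+1,d'}X_{m,d'}=C_{m,d'}\,C_{m+1,d}X_{m,d}\,\pi_{m+1},
\]
which becomes $(\R6b)$ when $(\R1)$ is applied on each side. Every instance of
$(\R1)$--$(\R6)$ occurs in the table.
\end{proof}

\begin{lem}\label{lem:value}
If $w$ leads from rank $k$ to rank $l$, then the value of $\lambda_k(w)$ in
$nV$ is $(T_kw,T_l)$.
\end{lem}

\begin{proof}
For a single move involving the last box, this is the definition of $C_{i,d}$
or $\opi_i$. For the other moves, cut the last box of both patterns in
dimension $1$. By $(\M1)$ and $(\M5c)$ this gives
\begin{align*}
(T_ks_{i,d},\,T_{k+1})&=(T_{k+1}s_{i,d},\,T_{k+2}) && (k>i),\\
(T_k\sigma_i,\,T_k)&=(T_{k+1}\sigma_i,\,T_{k+1}) && (k>i+1),
\end{align*}
so these elements equal $X_{i,d}$ and $\pi_i$ for all such $k$. The general
case follows by induction on the length of the word: if $u$ leads from rank $k$
to rank $r$ and $v$ from rank $r$ to rank $l$, then \eqref{eq:pairs} gives
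\[
(T_ku,T_r)(T_rv,T_l)=(T_kuv,T_rv)(T_rv,T_l)=(T_kuv,T_l). \qedhere
\]
\end{proof}

By Lemma~\ref{lem:value}, the labels of the two sides of each of
$(\M1)$--$(\M6)$ have the same value in $nV$. By Lemma~\ref{lem:dictionary},
the relations $(\R1)$--$(\R6)$ therefore hold in $nV$. So there is a
homomorphism $\varphi\colon G\to nV$ taking each symbol to the element of the
same name.

\section{A presentation for $nV$}\label{sec:presentation}

We write $\lambda(u)$ for the element $\lambda_0(u)$ of $G$.

\begin{lem}\label{lem:same}
If $Tu=Tv$, then $\lambda(u)=\lambda(v)$.
\end{lem}

\begin{proof}
Let $l$ be the rank of $Tu$, and choose $w$ so that $Tuw$ is a grid. Then
$uw\sim vw$ by Proposition~\ref{prop:grid}, so
$\lambda(u)\lambda_l(w)=\lambda(v)\lambda_l(w)$ by
Lemma~\ref{lem:dictionary}. Now cancel $\lambda_l(w)$.
\end{proof}

\begin{thm}\label{thm:infinite}
The map $\varphi$ is an isomorphism. That is, $nV$ is presented by the
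generators $X_{i,d}$, $C_{i,d}$, $\pi_i$, $\opi_i$ and the relations
$(\R1)$--$(\R6)$.
\end{thm}

\begin{proof}
Call $\lambda(u)\lambda(v)^{-1}\in G$ a \emph{fraction} if $Tu$ and $Tv$ have
the same rank. By Lemma~\ref{lem:value} and \eqref{eq:pairs},
\[
\varphi\bigl(\lambda(u)\lambda(v)^{-1}\bigr)=(Tu,Tv).
\]
So $\varphi$ is onto by Lemma~\ref{lem:refine}(b), and a fraction in the
kernel of $\varphi$ is trivial by Lemma~\ref{lem:same}. It remains to show
that every element of $G$ is a fraction.

The word $t_k=s_{0,1}s_{1,1}\cdots s_{k-1,1}$ has trivial label. Each
generator of $G$ is the label of a move $a$ from some rank $k$ to some rank
$l$, and so equals the fraction $\lambda(t_ka)\lambda(t_l)^{-1}$. The inverse
of a fraction is a fraction. Finally, take two fractions
$\lambda(u)\lambda(v)^{-1}$ and $\lambda(u')\lambda(v')^{-1}$. A fraction does
not change when the same word is appended to both of its words, so by
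Lemma~\ref{lem:refine}(a) we may assume that $Tv$ and $Tu'$ are the same grid.
Then $\lambda(v)=\lambda(u')$ by Lemma~\ref{lem:same}, and the product is the
fraction $\lambda(u)\lambda(v')^{-1}$.
\end{proof}

\section{Finite presentations}\label{sec:finite}

Write $x_i=X_{i,1}$ and $g^h=h^{-1}gh$. The following formulas hold in $G$:
\begin{align}
Y_i&=x_0^{1-i}\,Y_1\,x_0^{i-1}
 && (i\ge2;\ Y=X_{\bullet,d},\ \pi_\bullet,\ \opi_\bullet),\label{eq:defY}\\
C_{m,d}&=\opi_mX_{m,d}\opi_{m+1}\pi_m\,X_{m,d}\pi_{m+1}x_m^{-1}
 && (m\ge0,\ d\ge2).\label{eq:defC}
\end{align}
The first comes from $(\R1)$. For the second, $(\R6b)$ with $d'=1$ and $(\R1)$
give $C_{m,d}x_m=C_{m+1,d}X_{m,d}\pi_{m+1}$, while $(\R5b)$ and $(\R3)$ give
$C_{m+1,d}=\opi_mX_{m,d}\opi_{m+1}\pi_m$. In the next statement, which is the
finite presentation of \cite[\S6]{HM}, these formulas serve as definitions.

\begin{thm}\label{thm:finite}
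The group $nV$ is presented by the $2n+4$ generators $X_{i,d}$, $\pi_i$,
$\opi_i$, with $i\in\{0,1\}$ and $1\le d\le n$, and the following
$10n^2+10n+10$ relations, in all of which $m\in\{0,1\}$:
\begin{itemize}
\item $(\R1)$ with $q-m\in\{1,2\}$ and $(m,d)\ne(0,1)$;
\item $(\R2)$ with $q-m\in\{2,3\}$;
\item $(\R3)$--$(\R6)$.
\end{itemize}
\end{thm}

\begin{proof}
The three items contain $(2n+1)(4n-2)$, $4(2n+1)$ and $8+4n+2n(n-1)$
relations, which add up to the stated number. Let $H$ be the group so
presented. The listed relations and the formulas \eqref{eq:defY},
\eqref{eq:defC} hold in $G$. So by Theorem~\ref{thm:infinite} it suffices to
show that all of $(\R1)$--$(\R6)$ hold in $H$, for then the obvious maps
between $G$ and $H$ are mutually inverse homomorphisms.

By \eqref{eq:defY} and \eqref{eq:defC}, we have $Y_q^{x_0}=Y_{q+1}$ in $H$ for
every sequence $Y$ and every $q\ge1$. This is $(\R1)$ for $(m,d)=(0,1)$. It
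also shows that conjugating a relation with $m\ge1$ by $x_0$ raises $m$ and $q$
by one. Hence, for every $m$, we have $(\R3)$--$(\R6)$, we have $(\R1)$ for
$q-m\le2$, and we have $(\R2)$ for $q-m\le3$. In particular
\begin{equation}\label{eq:step}
Y_q=Y_{q-1}^{\,x_{q-2}}\qquad(q\ge2).
\end{equation}
We obtain the remaining cases by induction on $q-m$, for all sequences $Y$
simultaneously. If $q\ge m+3$, then conjugation by $X_{m,d}$ takes $Y_{q-1}$ to
$Y_q$ and $x_{q-2}$ to $x_{q-1}$. By \eqref{eq:step} it takes $Y_q$ to
$Y_q^{\,x_{q-1}}=Y_{q+1}$, which proves $(\R1)$. If $q\ge m+4$, then $\pi_m$
commutes with $Y_{q-1}$ and $x_{q-2}$. By \eqref{eq:step} it commutes with
$Y_q$, which proves $(\R2)$.
\end{proof}

Let $\omega V$ be the union of the groups $nV$, where $nV$ is included in
$(n+1)V$ by acting trivially on the last coordinate.

\begin{cor}
The presentations of Theorems~\ref{thm:infinite} and~\ref{thm:finite} become
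presentations of $\omega V$ when the dimensions range over all positive
integers.
\end{cor}

\begin{proof}
The inclusions respect the generators and relations, and each element or word
involves only finitely many dimensions.
\end{proof}

\end{document}
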